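# Nielsen realization fails for every intersection form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a rational homology 4-sphere Σ with finite fundamental group such that, for every closed oriented smooth 4-manifold M, the mapping class group of M#Σ has a subgroup of order two that does not lift to the diffeomorphism group. The obstruction also applies to periodic homeomorphisms, and it gives non-realizable copies of every finite group. We also show that in every signature, including zero, all but finitely many unimodular forms are carried by irreducible non-spin 4-manifolds with a non-realizable mapping class of order two.

## 1. Introduction

Unless stated otherwise, 4-manifolds are closed, connected, oriented and smooth. Write Q_X for the intersection form, σ for the signature, and Mod(X) = π₀Diff⁺(X). The Nielsen realization problem asks whether a finite subgroup of Mod(X) lifts to Diff⁺(X). A homeomorphism is *periodic* if it has finite order. We never assume that it is locally linear.

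### Previous results

Raymond and Scott [RS] found nilmanifolds for which realization fails. Baraglia–Konno [BK] and Farb–Looijenga [FL] showed that it fails for K3. Konno [Ko] treated Dehn twists in spin manifolds of non-zero signature. The strongest results I know for non-spin manifolds are the following.

* Konno, Miyazawa and Taniguchi [KMT] found non-realizable reflections, of order two, in certain simply connected blow-ups.
* Arabadji and Baykur [AB, Theorem A] proved that, for each s ≠ 0, all but finitely many indefinite unimodular forms of signature s are carried by a non-spin 4-manifold with finite π₁ and a non-liftable subgroup of order two. Their Theorem B covers the diagonal definite forms of rank at least five. Their irreducible non-spin examples are elliptic surfaces, so they realize only finitely many forms of each signature.
* Baraglia [Ba] found a non-liftable subgroup (Z₂)⁴ for every simply connected 4-manifold with at least four summands ±CP².

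Lee [Le] and Pesikoff [Pe] study the homological version of the problem for del Pezzo surfaces and for #ₙCP². Lin and Sha [LS] obtain homotopy coherent obstructions for manifolds of K3 type and their blow-ups.

For subgroups of order two and finite π₁, these results leave out signature zero, the small definite forms, and finitely many forms in each other signature.

### New results

Let Q₈ be the quaternion group of order eight.

**Theorem 1.** *There is a non-spin rational homology 4-sphere Σ with π₁Σ = Q₈×S₃ such that, for every 4-manifold M, the group Mod(M#Σ) has a subgroup of order two that does not lift.*

*More precisely, there is a diffeomorphism ρ whose mapping class has order 2 or 4, such that ρ is not homotopic to any periodic homeomorphism and ρ² is not homotopic to any homeomorphism of even order.*

Since M#Σ has the same form as M, no intersection form of a smooth 4-manifold is an exception, not even the zero form.

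Call a unimodular form *standard* if it is diagonal, or if it is even and its rank is at least (11/8)|σ| − 1. Every odd form of a 4-manifold is standard, by Donaldson's theorem. The 11/8 conjecture, applied to the universal cover, would imply the same for every even form of a 4-manifold with finite π₁.

**Theorem 2.** *Let Q be a standard form.*

*(a) If Q ≠ 0, there is a non-spin X with Q_X ≅ Q and π₁X = Q₈×Z₂, and a mapping class of order two that is not homotopic to any periodic homeomorphism.*

*(b) Let G be any finite group. If rank Q ≥ 24|G|, there is a non-spin X with Q_X ≅ Q and finite π₁, and an embedding G ⊂ Mod(X), such that no non-trivial element of G is homotopic to a periodic homeomorphism.*

The next theorem strengthens [AB, Theorem A] in three ways: signature zero is allowed, π₁ has order two, and all the examples are irreducible.

**Theorem 3.** *There is a constant κ such that every unimodular form Q with rank Q ≥ κ(|σ(Q)|+1) is the form of an irreducible non-spin X with π₁X = Z₂, having a mapping class of order two that is not homotopic to any smooth involution.*

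*Suppose in addition that b⁺(Q) or b⁻(Q) is odd, and that 16 divides σ(Q) if Q is even. Then there is also a simply connected irreducible X with form Q and such a mapping class. It is symplectic for one of its orientations.*

Finally, we give simply connected examples with no parity condition on b⁺ or b⁻.

**Theorem 4.** *Let M be a non-empty connected sum of copies of ±CP², S²×S² and ±K3. Then K3#M has a mapping class of order two whose action on H₂ is not induced by any smooth involution.*

In each signature, Theorem 4 covers all but finitely many forms of simply connected 4-manifolds. Theorems 3 and 4 concern smooth involutions only, and we do not optimize κ.

We use two known mapping classes of order two: the reflection in a sphere of square ±1, and the Dehn twist along a sphere of square ±2. Their squares are isotopic to the identity within a neighbourhood of the sphere; see [AB, §2]. Throughout, ν denotes a tubular neighbourhood.

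## 2. An obstruction to periodic homeomorphisms

Using the image of [X] in the homology of π₁X to restrict group actions is a classical idea; see Browder–Hsiang [BrH]. For a finite group this image is torsion, and we must also control the fixed sets of the lifts of the action.

Fix a prime p. In this section coefficients are F_p and cohomology is Čech cohomology.

For a finite-dimensional F_p[Z_p]-module U, let d(U) be the number of Jordan blocks of size less than p. This equals dim Hⁱ(Z_p;U) for every i > 0. For a submodule U′ we therefore have

d(U) ≤ d(U′) + d(U/U′), and d(U) = d(U/U′) if U′ is free.

For a homeomorphism u of a 4-manifold V with uᵖ = 1, put d(u) = d(H_*(V)).

Suppose that u preserves orientation and has order p. Let C = ⟨u⟩ and F = Fix(u). We use three standard facts.

* **(S1)** F is a finite disjoint union of points and closed surfaces, possibly wildly embedded. The surfaces are orientable if p is odd. This follows from local Smith theory [Bo, Ch. V], [Br1], and the fact that homology manifolds of dimension at most two are manifolds [Br3, §V.16].
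* **(S2)** dim H\*(F) ≤ d(u). This follows from localization and the Borel spectral sequence [Br2, §VII.1].
* **(S3)** The natural map H\*(V/C,F) → H\*_C(V,F) is an isomorphism [Br2, §VII.1]. The first group is the compactly supported cohomology of (V∖F)/C.

**Proposition 5.** *Let X̂ → X be a connected regular cover of a 4-manifold with finite deck group π = A×B. Assume:*

*(R1) there are β ∈ H³(A) and τ ∈ H¹(B) whose product, pulled back to X, is non-zero on [X];*

*(R2) the centralizer of each element of order p in π surjects onto (Z₂)³.*

*Then X̂ has no orientation-preserving homeomorphism h ∉ π of order p that commutes with π and satisfies*

(∗) *d(γh) ≤ 4 for every γ ∈ π∖B of order p.*

*Proof.* Suppose that h exists.

*Step 1: for γ as in (∗), the map γh has no fixed point.* This map has order p. Suppose that Φ = Fix(γh) is non-empty. The centralizer K of γ in π acts freely on Φ, and |K| ≥ 8. By (S2), the total Betti number of Φ is at most 4. Hence Φ has no isolated points.

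By (S1), Φ is then either two spheres or a connected surface with χ(Φ) ≥ 0. In the first case a group of order at least four would act freely on S², which is impossible. In the second case Φ/K is a closed surface of non-negative Euler characteristic. Its fundamental group is generated by two elements and surjects onto K. This contradicts (R2).

*Step 2: βτ vanishes on [X].* The map h induces an action of C = Z_p on X, which is non-trivial because h ∉ π. Let F ⊂ X be its fixed set.

If y ∈ X̂ lies over F, then γhy = y for some γ ∈ π. Since h commutes with γ and hᵖ = 1, we have γᵖ = 1. Step 1 gives γ ∈ B. Thus C acts trivially on the part of the principal A-bundle X̂/B → X lying over F.

The Borel construction gives a principal π-bundle X̂×_C EC → X×_C EC. It defines equivariant extensions β_C and τ_C of the pullbacks of β and τ. Over F×BC, the associated A-bundle is pulled back from F. Since H³(F) = 0, the class β_C restricts to zero on F×BC.

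Consequently β_Cτ_C lifts to H⁴_C(X,F). By (S3), the class βτ ∈ H⁴(X) comes from a compactly supported class on (X∖F)/C. The map X∖F → (X∖F)/C is a p-fold covering of oriented manifolds. So βτ evaluates to zero modulo p on [X], contradicting (R1). ∎

We shall apply the proposition together with the following remark.

**Lifting remark.** Suppose that f ∈ Diff⁺(X) has a lift f̂ commuting with π, and that f is homotopic to a periodic homeomorphism g. Lift the homotopy, starting at f̂. By uniqueness of lifts it is π-equivariant. It ends at a lift ĝ of g that commutes with π and acts on homology as f̂ does. A power of ĝ lies in the finite group π, so ĝ is periodic. Its order is a multiple of the order of g.

For odd m, let Γ_m = Q₈×Z_m act on the unit quaternions S³. Here Q₈ acts by left multiplication, and the complex m-th roots of unity act by right multiplication. The action is free because the two orders are coprime. Put Y_m = S³/Γ_m. The class [Y_m] generates H₃(Γ_m;Z) ≅ Z_{8m}. Therefore:

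(1) if p divides 2m, some β ∈ H³(Γ_m;F_p) is non-zero on [Y_m].

**Surgery remark.** If an embedded loop c in a 4-manifold is trivial in mod 2 homology, then at least one of the two surgeries on c is non-spin. Indeed, every spin structure on the complement of c extends over c, and all spin structures agree along c. The resulting spin structure on ∂νc extends over D²×S² for only one of the two framings.

## 3. Proof of Theorem 1

In this section p = 2.

### The manifold

Right multiplication by the quaternion j commutes with Q₈ and inverts Z₃. It therefore induces a diffeomorphism of Y₃. Let Z be its mapping torus. Then

π₁Z = Q₈ × (Z₃ ⋊ ⟨t⟩),

where t has infinite order and inverts Z₃. The element t² is central, and

π := π₁Z/⟨t²⟩ = Q₈×S₃.

Let V = (R/Z)×D³ ⊂ Z be a tubular neighbourhood of a loop representing t. Write its points as (θ,ζ,x), with v = (ζ,x) ∈ D³ ⊂ C×R. Consider the circle action on V given by

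a_s(θ,ζ,x) = (θ+2s, e^{2πis}ζ, x), s ∈ R/Z.

The orbit c of (0,1/2,0) is free and represents t². Let Σ be a non-spin surgery on c. Then π₁Σ = π and χ(Σ) = 2, so Σ is a rational homology sphere.

Form X = M#Σ away from V. Let X̂, Σ̂ and Ẑ be the π-covers of X, Σ and Z. Thus X̂ is the connected sum of Σ̂ with 48 copies of M.

Take A = Q₈ and B = S₃. Let τ be the sign homomorphism, and let β ∈ H³(Q₈) = H³(Γ₃) be as in (1). On Z the class τ is Poincaré dual to the fibre Y₃, so βτ is non-zero on [Z]. The trace of the surgery is a bordism over Bπ from Z to Σ, and the collapse X → Σ has degree one. Hence (R1) holds for X.

The centralizer of an involution in π is either π or a copy of Q₈×Z₂. Hence (R2) holds.

### The diffeomorphism

Choose an invariant tubular neighbourhood νc inside {|v| < 3/4}. Identify it with S¹×D³ so that a_s rotates the first factor only. In the other framing, a_s also rotates D³ about an axis. In both cases the boundary action extends linearly over D²×S².

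Choose a smooth function λ on [0,1] that is 1 near [0,3/4] and 0 near 1. Define a diffeomorphism of Z, supported in V, by

ρ₀(θ,ζ,x) = (θ, e^{πiλ(|v|)}ζ, x).

Near νc this equals a_{1/2}. Extend it over the surgery by a_{1/2}, and over M by the identity. This defines ρ ∈ Diff⁺(X).

The map ρ² is supported in the shell S¹×S²×[3/4,1]. There it is the twist by a loop of rotations of S². Since π₁SO(3) = Z₂, we get [ρ]⁴ = 1 in Mod(X).

Scaling λ to zero isotopes ρ₀ to the identity of Z. Lifting this isotopy gives a lift of ρ₀ to Ẑ that commutes with π and is the identity outside the preimage of V. It induces a lift ρ̂ of ρ that commutes with π.

Let Ω be the set of the 48 lifts of c to Ẑ. Each component of the preimage of V is a copy of (R/2Z)×D³, whose stabilizer is a subgroup of order two in S₃. It contains the two lifts

s ↦ (2s, ±e^{2πis}/2, 0),

and the lift of ρ₀ interchanges them. An element γ ∉ S₃ preserves no such component. Consequently:

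(2) if γ ∈ π∖S₃ is an involution, then γρ̂ᵏ induces a free involution of Ω for every k.

### The action on homology

The manifold Ẑ is an oriented S³-bundle over S¹, and each circle in Ω generates its first homology. Let E be the exterior of these circles.

The exact sequence of (Ẑ,E) gives H₁(E) = F₂ and H₂(E) = F₂[Ω]/⟨N⟩, where N is the sum of all elements of Ω. We also have H₃(Σ̂,E) = 0 and H₂(Σ̂,E) = F₂[Ω]. The boundary map from the latter group to H₁(E) is the augmentation ε. So there is an exact sequence

(3) 0 → F₂[Ω]/⟨N⟩ → H₂(Σ̂) → ker ε → 0,

equivariant for π and ρ̂. For a free involution of Ω, each of the two outer modules has d = 1.

For 1 ≤ i ≤ 3 we have

H_i(X̂) = H_i(Σ̂) ⊕ (F₂[π] ⊗ H_i(M)),

and ρ̂ acts trivially on the second summand.

### Conclusion

Suppose that ρ is homotopic to a periodic homeomorphism g, or that ρ² is homotopic to a homeomorphism g of even order. Let ĝ be given by the lifting remark. It has even order in both cases. In the first case this is because ρ̂ acts with order two on F₂[Ω]/⟨N⟩.

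Let h be the involution in ⟨ĝ⟩. It acts on homology as a power of ρ̂. Let γ ∈ π∖S₃ be an involution. By (2) and (3), H₂(Σ̂) contributes at most 2 to d(γh). The summands coming from M are free. The groups H₀ and H₄ contribute 1 each. Thus (∗) holds.

If h belonged to π, it would be the central involution z ∈ Q₈. Then (∗) with γ = z would give dim H_*(X̂) ≤ 4. This is false, since χ(Σ̂) = 96. So h contradicts Proposition 5.

In particular [ρ] ≠ 1, so [ρ] has order 2 or 4. The subgroup of order two in ⟨[ρ]⟩ is generated by [ρ] or [ρ²], and in neither case does it lift. ∎

## 4. Proof of Theorem 2

Let m be odd. Let N be a non-spin 4-manifold with π₁N = Z_{2m}, and let ℓ be an embedded loop generating π₁N. Define

X(N) = (N∖νℓ) ∪_{S¹×S²} (S¹×(Y_m∖D³)).

We record its properties.

* By van Kampen's theorem, π := π₁X(N) = Γ_m×Z_{2m}.
* It is non-spin, because N∖νℓ is non-spin.
* Collapsing Y_m∖D³ to a ball gives a degree one map X(N) → N. Both manifolds have b₁ = 0 and the same Euler characteristic, so their intersection forms are isomorphic.

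For every prime p dividing 2m, the universal cover satisfies (R1) and (R2) with A = Γ_m and B = Z_{2m}. To see (R1), map X(N) to Y_m by projecting the second piece and collapsing the first piece to a point. The class β of (1) pulls back to a non-zero multiple of the Poincaré dual of S¹×pt. Take τ to be the reduction Z_{2m} → F_p. For (R2), every element of prime order in π is central, and π surjects onto (Z₂)³.

**Lemma 6.** *Let p divide 2m. Let W ⊂ N∖νℓ be a compact simply connected codimension zero submanifold, with H₂(W;Z) free and with intersection form of determinant prime to p. Let f be a diffeomorphism of X(N) supported in the interior of W. If its order on H₂(W;Z) is finite and divisible by p, then f is not homotopic to a periodic homeomorphism.*

*Proof.* Let X̂ be the universal cover, and let f̂ be the lift supported in the |π| copies of W. It commutes with π. By the hypothesis on the determinant, the second homology of these copies injects into H₂(X̂), both over Z and over F_p. Denote the image over F_p by

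P = F_p[π] ⊗ H₂(W;F_p).

The map f̂ acts trivially on H₂(X̂;F_p)/P.

Suppose that f is homotopic to a periodic homeomorphism. The lift ĝ from the lifting remark has order divisible by p. Let h ∈ ⟨ĝ⟩ have order p.

Let γ ∈ π be any element of order p. Both γ and γh permute the |π| summands of P freely, so P is a free module for each. They induce the same map on H₂(X̂;F_p)/P. Hence d(H₂(X̂;F_p)) is the same for γh as for γ.

For γ this number is at most 2. Indeed, γ acts freely, so its Borel spectral sequence converges to zero in high degrees. The only non-zero rows are 0, 2 and 4, and the entries in rows 0 and 4 are one-dimensional. An entry in row 2 meets at most one incoming and one outgoing differential, so it has dimension at most 2.

Thus d(γh) ≤ 4 for every γ of order p. If h ∈ π, then γ = h⁻¹ gives dim H_*(X̂;F_p) ≤ 4, whereas χ(X̂) ≥ 2|π|. So h ∉ π, and this contradicts Proposition 5. ∎

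We need two non-spin manifolds with fundamental group Z_{2m}.

* Let N₀ be a non-spin surgery on a loop in S¹×S³ representing 2m times a generator. Its form is zero.
* Take a rational elliptic surface with an I₃ fibre. Let N₁ be obtained by logarithmic transforms of multiplicity 2m on two regular fibres. Then π₁N₁ = Z_{2m}, χ = 12 and σ = −8; see [GS]. Modulo torsion, the canonical class is 2m−2 times the class of a reduced multiple fibre. So the form is even and equals −E₈⊕H, where H is the hyperbolic plane. By Rokhlin's theorem, N₁ is non-spin.

By the classification of indefinite forms, every standard form is the form of a manifold N = N′#M with N′ ∈ {N₀, ±N₁}. For a diagonal form, take N′ = N₀ and let M be a sum of copies of ±CP². For an even form, let M be a sum of copies of S²×S² and of K3, the latter all with the same orientation. Set X = X(N), choosing ℓ disjoint from the submanifold W below.

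**(a)** Take m = 1 and p = 2. If M has a summand, let W be that summand with a ball removed. Let f be a reflection or a Dehn twist in W.

Otherwise N = ±N₁. Let W be the plumbing neighbourhood of two components of the I₃ fibre, which has determinant 3. Let f be the Dehn twist along one of them. In both cases Lemma 6 applies.

**(b)** Put n = |G|, and let m be the odd part of n. Since rank Q ≥ 24n, some summand M₀ occurs at least n times in M. Let W = D⁴ # nM₀.

The unordered configuration space of n points in the open 4-ball has fundamental group Sₙ. Along a loop of configurations, move n small balls by translations and apply isotopy extension. The final diffeomorphism permutes the balls by translations, and it is well defined up to isotopy through such maps. Replacing the balls by copies of M₀∖D⁴ gives a homomorphism

Sₙ → π₀Diff(W,∂W).

It permutes the summands of H₂(W;Z) faithfully. (Compare the splitting for #ₙCP² in [Ba].) We obtain G ⊂ Sₙ ⊂ Mod(X). Each non-trivial element of G has order divisible by a prime dividing 2m, so Lemma 6 applies to it. ∎

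## 5. Proof of Theorem 3

### The obstruction

Let g be a smooth orientation-preserving involution of a simply connected 4-manifold X. Put L = H₂(X;Z), and let L₊ and L₋ be its eigenlattices. Define t and c by

2ᵗ = |L₊/(1+g)L|, 2ᶜ = |L₋/(1−g)L|.

These count the trivial and sign summands of L. If F = Fix(g) is non-empty, Edmonds [Ed, Proposition 2.4] proves that its mod 2 Betti numbers satisfy

(4) b₀(F) + b₂(F) = t + 2, b₁(F) = c.

The G-signature theorem says that σ(L₊) − σ(L₋) is the sum of the normal Euler numbers of the fixed surfaces. Farb and Looijenga [FL] combined these two tools for K3. We combine them with the absence of spheres of positive square.

**Lemma 7.** *Let X be simply connected and symplectic, with b⁺ > 1. Let S₁,…,S_k be disjoint spheres of square −2. Suppose there are classes y_i with y_i·S_j = δ_{ij}, and that σ(X) + 2k > 0. Then no smooth involution acts on H₂(X;Z) as the product of the Dehn twists along the S_i.*

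*Proof.* Such an involution would act by x ↦ x + ∑(x·S_i)S_i. The dual classes show that the span of the S_i is primitive and equals (1−g)L. It therefore equals L₋, and c = 0.

We have σ(L₊) − σ(L₋) = σ(X) + 2k > 0. So some fixed surface has positive normal Euler number. By (4), it is a sphere.

But a symplectic 4-manifold with b⁺ > 1 contains no such sphere. After blowing up, the sphere would split off a CP² summand. This contradicts Taubes's non-vanishing theorem and the connected sum vanishing theorem for Seiberg–Witten invariants; see [GS]. ∎

### Building blocks

We use the following results on symplectic sums.

* Symplectic sums are symplectic, and a homologically essential Lagrangian torus becomes symplectic after a small perturbation of the form [Go, §1].
* A sum of spin manifolds along surfaces of square zero is spin for a suitable gluing [Go, §1]. This choice is local near the surfaces.
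* A sum of minimal symplectic manifolds along surfaces of positive genus is minimal. So is a fibre sum of non-trivial relatively minimal Lefschetz fibrations of positive genus [Us].
* A simply connected minimal symplectic 4-manifold is irreducible [HK].

A *block* is a simply connected minimal symplectic 4-manifold with a symplectic torus T of square zero whose complement is simply connected.

The sum of two blocks along their tori is a block, using a parallel torus in the neck. The same holds if the first summand is only minimal symplectic, its torus has null-homotopic meridian in the complement, and π₁(∂νT) surjects onto the fundamental group of the complement. To check this, decompose the new complement into the two old complements and T²×(pair of pants), and apply van Kampen's theorem.

The vector v = (χ_h,σ), where χ_h = (χ+σ)/4, is additive under these sums.

**Lemma 8.** *Let J → S² be a relatively minimal Lefschetz fibration of positive genus with J simply connected. Let D be its untwisted n-fold fibre sum, n ≥ 2, and let F be a symplectic fibre. Then D∖F contains a symplectic torus T of square zero and a (−2)-sphere meeting T once transversely. The group π₁(D∖(F∪T)) is generated by a loop in ∂νT, and is trivial if J has a section.*

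*Proof.* Both π₁(J∖F) and π₁(D∖F) are the quotient of π₁F by the vanishing cycles. The meridian μ of F in J is central in this group and normally generates it. So the group is cyclic, generated by μ, and a section kills it. In particular, some vanishing cycle b is non-separating.

Choose a simple closed curve a ⊂ F meeting b once. Put T = a×S¹ in the first neck F×S¹ of the fibre sum. The two thimbles on b from opposite sides form a (−2)-sphere meeting T once.

Take the symplectic form to be a product near the neck. Then T is an essential Lagrangian torus, so it can be made symplectic while F stays symplectic. The sphere kills the meridian of T, and the S¹ factor of T represents μ. ∎

We use four kinds of blocks.

1. **K** is an elliptic K3 surface with a section and an I₃ fibre, with T a regular fibre. Here v(K) = (2,−16). The I₃ fibre supplies a (−2)-sphere and a dual sphere, both disjoint from T.

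2. **E_g(n)**, for n ≥ 2, is the n-fold fibre sum of the genus g fibration given by the chain relation (t_{c₁}⋯t_{c_{2g}})^{4g+2} = t_∂. That fibration has a section and is simply connected, so Lemma 8 makes E_g(n) a block.

   The complement of a fibre is spin. The induced quadratic form q on the fibre satisfies q(c_i) = 1, and it has Arf invariant zero for g = 3, 4. For even n, E_g(n) itself is spin. For these facts see [BH, §2].

   The hyperelliptic signature formula [En] gives σ(E_g(n)) = −4g(g+1)n. In particular, v(E₂(2)) = (7,−48) and v(E₂(4)) = (15,−96).

3. **P** has positive signature. By Baykur–Hamada [BH, Theorem A], there is a relatively minimal Lefschetz fibration over S² whose total space is simply connected and spin, of signature 16. Its untwisted double is spin [BH, §2]. Sum the double with K along the torus of Lemma 8. This gives a spin block P with v(P) = (a,16) for some a > 0.

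4. **O** is the threefold fibre sum of the fibration obtained by blowing up the 16 base points of a generic pencil of plane quartics. It is a block of signature −45. Its torus and dual sphere span a hyperbolic plane. The orthogonal complement has odd signature, so it contains a class of odd square. By tubing, this class is represented by a surface disjoint from T.

**Lemma 9.** *There is κ₀ such that (x,16y) = v(B′) for some spin block B′ whenever x, y are integers with x ≥ κ₀(|y|+1).*

*Proof.* Put e = 7+3a. Summing E₂(2) with three copies of P gives (e,0). Summing E₂(4) with six copies gives (2e+1,0). Since e and 2e+1 are coprime, sums of these give (x,0) for all large x. Now add |y| copies of P or K, according to the sign of y. ∎

### The simply connected manifold

Let Q have signature s and positive index b⁺. Choose (g,n) from the table, with g ≡ b⁺ (mod 2).

| Q | g | n |
|---|---|---|
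| odd | 1 or 2 | 3 |
| even, s ≡ 8 (mod 16) | 1 or 2 | 3 |
| even, s ≡ 0 (mod 16) | 3 or 4 | 2 |

If Q is even, then σ(E_g(n)) ≡ s (mod 16), and we put j = 0. If Q is odd, choose 1 ≤ j ≤ 16 with σ(E_g(n)) − 45j ≡ s (mod 16). Put k = |s|+1.

Let B be the torus sum of E_g(n), j copies of O, k copies of K, and a spin block B′. We choose B′ so that

σ(B) = s, b⁺(B) = b⁺ − g + 1.

The second condition says that χ_h(B) = (b⁺−g+2)/2. So the required vector v(B′) = (x,16y) has integer x and y, with |y| = O(|s|+1) and x = b⁺/2 − O(|s|+1). The implied constants are absolute. By Lemma 9, B′ exists once κ is large enough.

The fibre F of E_g(n) survives in B. By Lemma 8, B° = B∖νF is simply connected. It contains k disjoint (−2)-spheres with dual classes, one from each displayed copy of K. In addition:

* If Q is odd, B° contains a class of odd square.
* If Q is even, we choose the gluings so that B° is spin.
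* In the last row of the table, we choose them so that B itself is spin.

Suppose that b⁺ is odd and that Q is in the first or last row. Make the same construction, but require b⁺(B) = b⁺. Then Q_B ≅ Q, since indefinite forms are determined by rank, signature and parity. The manifold B is irreducible, and Lemma 7 applies because s+2k > 0. If b⁻ is odd instead, apply this to −Q and reverse orientation. This proves the second assertion of Theorem 3.

### The quotient

Return to the choice b⁺(B) = b⁺−g+1. We use the Z₂-construction of Baykur–Stipsicz–Szabó [BSS]; see also [AM].

First choose an orientation-reversing involution r of F that preserves q. For g = 1, 2, take the reflection preserving each curve of the chain.

For g = 3, 4, we can take r to be free. Indeed, let r₀ be any free orientation-reversing involution. The mapping cylinder of F → F/r₀ is an orientable 3-manifold, hence spin. It induces on F an r₀-invariant spin structure that bounds, and so has Arf invariant zero. A diffeomorphism of F carries this structure to q, and we conjugate r₀ by it.

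On ∂B° = F×S¹ put φ_±(x,z) = (r(x),±z). The involution φ₋ is always free, and φ₊ is free when r is free. For a free choice, let

X̃_± = B° ∪_{φ_±} B°.

Interchanging the two halves is a free orientation-preserving involution. Call the quotient X_±.

The manifold X̃_± is the symplectic sum of (B,ω) and (B,−ω) along F. It is simply connected and minimal, hence irreducible. Thus π₁X_± = Z₂.

The quotient is irreducible as well. In any connected sum decomposition of X_±, one summand is simply connected. It appears twice in X̃_±, so it is a homotopy sphere.

We have σ(X_±) = s and χ(X_±) = χ(B)+2g−2. Hence b⁺(X_±) = b⁺.

If Q is odd, then X_± has an odd form. Suppose that Q is even. A spin structure on F×S¹ is determined by its restrictions to the two factors, so φ_± preserves the one induced from B°. Thus X̃_± is spin. Since H₂(Z₂;Z) = 0, every class in H₂(X_±;Z) comes from X̃_±. So w₂(X_±) vanishes on integral classes, and the form of X_± is even. In all cases the form is Q.

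We next arrange that X_± is non-spin. This is immediate in the first row of the table, and follows from Rokhlin's theorem in the second.

In the third row both signs are allowed. On the neck F×S¹×[−1,1], the deck transformations are

ε_±(x,z,u) = (r(x), ±z, −u).

The neck has the same spin structure for both signs. It is bounding on S¹, because it comes from the spin manifold B. Lift the rotation flow of S¹ to the spin bundle. The lifted flow commutes with a lift of ε₊, and the lifted half-turn has square −1. Hence lifts of ε₊ and ε₋ have opposite squares. If X_± is spin, the lifts of ε_± have square +1. So at least one of X₊ and X₋ is non-spin.

Let X be a non-spin choice. Let f be the product of the Dehn twists along the k spheres in B°. It has order two in Mod(X), and it lifts to a product f̃ of 2k twists in X̃.

Suppose that f is homotopic to a smooth involution. That involution has a lift h homotopic to f̃. Then h² is a deck transformation acting trivially on homology. Its Lefschetz number is χ(X̃) ≠ 0, so h² = 1. This contradicts Lemma 7, since σ(X̃)+4k = 2s+4k > 0. ∎

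## 6. Proof of Theorem 4

For a lattice Λ, let Λ(2) denote Λ with its form doubled. Each summand of M has an orientation-preserving involution with a fixed surface:

* on CP², complex conjugation;
* on S²×S², the product of two reflections;
* on K3, the covering involution over CP¹×CP¹, branched along a smooth curve of bidegree (4,4).

Their invariant lattices are 0, 0 and H(2). Their traces on H₂ are −1, −2 and −18. Take the equivariant connected sum at points of the fixed surfaces to obtain an involution μ of M.

Let ι be the free Enriques involution of K3. Its invariant lattice is (−E₈⊕H)(2), and its trace on H₂ is −2; see [BHPV, Ch. VIII].

**The mapping class.** For a 4-manifold with a ball removed, let δ be the twist in a boundary collar by the non-trivial loop in SO(4). Then δ² = 1.

Near a fixed point, μ is a rotation through π in a plane. Untwist this rotation radially to get a map μ′ that fixes a ball pointwise. Then μ′² = δ relative to that ball.

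Choose an isotopy ι_s from ι to a map ι′ that fixes a ball D pointwise. We claim that ι′² = δ relative to D. The restrictions ι_s²|_D form a loop of embeddings, and so give an element of π₁ of the oriented frame bundle of K3. This group is Z₂, generated by the loop in a fibre. By isotopy extension, the claim holds if the element is non-trivial.

Lift ι_s continuously to the spin bundle. The lift of ι has square −1, since the Enriques surface is not spin. The lift of ι′ has square +1 over D. So the loop of frames lifts to a path that is not closed, which proves the claim.

Put f = ι′#μ′ on X = K3#M. Then [f]² = δ² = 1, and f acts non-trivially on homology. So [f] has order two.

**The obstruction.** The invariant lattice of f in L = H₂(X;Z) is L₊ = Λ(2), where Λ is even and unimodular of signature −8.

Since L is unimodular and L₊ is primitive, the orthogonal projection (1+f)/2 maps L onto the dual lattice of L₊. This dual lattice is ½L₊. Hence (1+f)L = L₊, so t = 0 in (4).

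Suppose that a smooth involution g induces the same action on L. Its Lefschetz number is the trace of μ on H₂(M), which is negative. So Fix(g) contains a surface. By (4), it is a single connected surface.

The quotient X/g is therefore a smooth oriented 4-manifold. It is simply connected because g has a fixed point, and its signature is σ(L₊) = −8.

For y ∈ H²(X/g;Z), the pullback of y is invariant and has square 2y². All squares in Λ(2) are divisible by four, so y² is even. Thus X/g is a smooth spin 4-manifold of signature −8. This contradicts Rokhlin's theorem. ∎

## References

[AB] M. Arabadji, R. İ. Baykur, *Nielsen realization in dimension four and projective twists*, arXiv:2304.10399.

[AM] M. Arabadji, P. Morgan, *Geography of irreducible 4-manifolds with order two fundamental group*, arXiv:2502.07689; *Irreducible 4-manifolds with order two fundamental group and even intersection form*, arXiv:2510.17047.

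[Ba] D. Baraglia, *On the mapping class groups of simply-connected smooth 4-manifolds*, arXiv:2310.18819.

[BK] D. Baraglia, H. Konno, *A note on the Nielsen realization problem for K3 surfaces*, Proc. Amer. Math. Soc. 151 (2023).

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[BH] R. İ. Baykur, N. Hamada, *Lefschetz fibrations with arbitrary signature*, arXiv:2010.11916.

[BSS] R. İ. Baykur, A. Stipsicz, Z. Szabó, *Smooth structures on four-manifolds with finite cyclic fundamental groups*, preprint, 2024.

[Bo] A. Borel et al., *Seminar on Transformation Groups*, Ann. of Math. Studies 46, 1960.

[Br1] G. Bredon, *Orientation in generalized manifolds and applications to the theory of transformation groups*, Michigan Math. J. 7 (1960).

[Br2] G. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

[Br3] G. Bredon, *Sheaf Theory*, 2nd ed., Springer, 1997.

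[BrH] W. Browder, W.-C. Hsiang, *G-actions and the fundamental group*, Invent. Math. 65 (1982).

[Ed] A. Edmonds, *Aspects of group actions on four-manifolds*, Topology Appl. 31 (1989).

[En] H. Endo, *Meyer's signature cocycle and hyperelliptic fibrations*, Math. Ann. 316 (2000).

[FL] B. Farb, E. Looijenga, *The Nielsen realization problem for K3 surfaces*, J. Differential Geom. 127 (2024).

[Go] R. Gompf, *A new construction of symplectic manifolds*, Ann. of Math. 142 (1995).

[GS] R. Gompf, A. Stipsicz, *4-Manifolds and Kirby Calculus*, Amer. Math. Soc., 1999.

[HK] M. Hamilton, D. Kotschick, *Minimality and irreducibility of symplectic four-manifolds*, Int. Math. Res. Not. (2006).

[Ko] H. Konno, *Dehn twists and the Nielsen realization problem for spin 4-manifolds*, arXiv:2203.11631.

[KMT] H. Konno, J. Miyazawa, M. Taniguchi, *Involutions, links, and Floer cohomologies*, arXiv:2304.01115.

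[Le] S. E. B. Lee, *The Nielsen realization problem for high degree del Pezzo surfaces*, arXiv:2112.13500.

[LS] Y. Lin, Y. Sha, *On the homotopy coherent Nielsen realization problem for K3-type 4-manifolds*, arXiv:2606.24482.

[Pe] E. Pesikoff, *Homological Nielsen realization for the manifolds #ₙCP²*, arXiv:2605.27537.

[RS] F. Raymond, L. Scott, *Failure of Nielsen's theorem in higher dimensions*, Arch. Math. 29 (1977).

[Us] M. Usher, *Minimality and symplectic sums*, Int. Math. Res. Not. (2006).
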